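\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\be}{{\bf e}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bl}{{\bf l}}
\newcommand{\bm}{{\bf m}}
\newcommand{\bz}{{\bf z}}
\newcommand{\calA}{{\cal A}}
\newcommand{\calF}{{\cal F}}
\newcommand{\calH}{{\cal H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\thet}{\vartheta}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\qed}{\hfill\rule{1ex}{1ex}\par\medskip}

\begin{document}

\title{A direct estimate for the normalization flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Treschev's theorem \cite{Tre25} on the analyticity domain of the normalization flow near an elliptic singular point. If the frequencies satisfy the Bruno condition and the nonquadratic part of the normal form starts at degree $r$, then at time $\delta$ the radius of this domain is at least $c(1+\delta)^{-1/(r-2)}$, with $c$ independent of $r$. The proof checks an explicit majorant by induction in the degree. It uses no superconvergent iteration and applies to the flow issuing from the original Hamiltonian. The Bruno--R\"ussmann theorem and the exponentially small remainder at a codimension one resonance are corollaries.
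\end{abstract}

\section{Introduction}

Near an elliptic singular point we write an analytic Hamiltonian in complex canonical coordinates $\bz=(z,\overline z)\in\mC^{2n}$ as
$$
  H_2+\widehat H,\qquad
  H_2=\sum_{j=1}^n\omega_jz_j\overline z_j,\quad
  \omega\in\mR^n,\quad \widehat H=O_3(\bz).
$$
The variables $z$ and $\overline z$ are independent, and $O_r$ stands for a series without terms of degree less than $r$. The vector $\omega$ may be resonant. A formal canonical transformation brings the Hamiltonian to a Birkhoff normal form $H_2+N_\diamond$. Bruno and R\"ussmann \cite{Bruno,Russ} showed that, under an arithmetic condition on $\omega$, the transformation can be chosen analytic when $N_\diamond=0$.

Treschev \cite{Tre23,Tre25} introduced a flow on the space of Hamiltonians which carries $\widehat H$ to $N_\diamond$ as the time $\delta$ tends to $+\infty$. In general the radius of analyticity decreases no faster than $1/\delta$. The main result of \cite{Tre25}, Theorem 3 there, replaces $1/\delta$ by $\delta^{-1/(r-2)}$ when $N_\diamond=O_r$, with constants independent of $r$.

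The proof in \cite{Tre25} has two stages. First the terms of degree less than $r$ are removed by a superconvergent sequence of transformations, each produced by its own auxiliary flow. Then the normalization flow is started from the resulting Hamiltonian. It is majorized by a solution of the Burgers equation, which is estimated by a quantitative implicit function theorem. Chernyshev \cite{Cher} has extended the first stage and the bound $1/\delta$ to general vector fields. We know of no other proof of the theorem. For the classical linearization problem there are a short account of the iterative method \cite{Ber} and proofs by Lie series \cite{GM,GLS} and by tree expansions \cite{FMS}. These do not concern the flow.

We estimate the flow directly, one degree at a time. The equation for a Taylor coefficient is linear, with a source quadratic in the coefficients of lower degree. The coefficients of degree less than $r$ tend to zero. For large $\delta$ we can therefore integrate the nonresonant ones from $0$ and the resonant ones from $+\infty$, and both kinds decay exponentially. In each product in the source, the decay of the factor of \emph{lower} degree suffices to make the time integral converge. Only the small divisor of that factor is lost, and the Bruno condition absorbs such losses.

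Several ingredients are borrowed. The flow and the form of the estimates are Treschev's. The weights $a_d$ below play the role of his convex sequences and of the superadditive function in Davie's lemma \cite{Davie,CM}. Charging a small divisor to the factor of lower degree resembles the bookkeeping for Lie series in \cite{GM,GLS}. Power weights stable under convolution (cf.\ \cite{Lax}) and a time-dependent radius are standard in Cauchy--Kovalevskaya theory. Integration from $+\infty$ comes from the Lyapunov--Perron method. Our contribution is the majorant (\ref{B}), which lets these devices replace both stages of \cite{Tre25}. No result of the cited papers is used in the proofs.

Section \ref{sec:basic} defines the flow. Section \ref{sec:degen} states the theorem and its corollaries, and points out a correction needed in the wording of \cite[Theorem 3]{Tre25}. Section \ref{sec:proof} contains the proof, whose core is Lemma \ref{lem:main}. The corollaries are derived in Section \ref{sec:cor}, and two elementary lemmas are checked in Section \ref{sec:tech}.

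\section{Basic construction}
\label{sec:basic}

\subsection{Spaces}

We keep the notation of \cite{Tre25}. For $\bk=(k,\overline k)\in\mZ_+^{2n}$ let $|\bk|$ be the $l^1$-norm, and put
$$
  \bz^\bk=z^k\overline z^{\overline k},\quad
  \bk'=\overline k-k,\quad
  \omega_{\bk'}=|\langle\omega,\bk'\rangle|,\quad
  \sigma_{\bk'}=\sign\langle\omega,\bk'\rangle\in\{-1,0,1\}.
$$
The index $\bk$ is resonant if $\omega_{\bk'}=0$. The space $\calF_\diamond$ consists of the formal series $F=\sum_{|\bk|\ge3}F_\bk\bz^\bk$. We write $F=F^0+F^*$, where $F^0$ collects the resonant terms.

Let $D_\rho\subset\mC^{2n}$ be the open polydisk of radius $\rho$ centered at the origin. Let $\calA^\rho$ be the space of bounded analytic functions on $D_\rho$ with the supremum norm $\|\cdot\|_\rho$. We will bound the larger quantity
$$
  |F|_\rho=\sum|F_\bk|\rho^{|\bk|}\ge\|F\|_\rho .
$$

A Hamiltonian $F$ generates the system
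\begin{equation}
\label{ham}
  z'=i\partial_{\overline z}F,\qquad \overline z'=-i\partial_zF .
\end{equation}
The derivative of a function $G$ along this system is
$\{F,G\}=i\sum_j(\partial_{\overline z_j}F\,\partial_{z_j}G-\partial_{z_j}F\,\partial_{\overline z_j}G)$.

\subsection{Normalization flow}

The flow is defined on $\calF_\diamond$ by
\begin{equation}
\label{flow}
  \partial_\delta H=-\{\xi H,H_2+H\},\quad H|_{\delta=0}=\widehat H,\qquad
  \xi H=-i\sum\sigma_{\bk'}H_\bk\bz^\bk .
\end{equation}
We have $\{\xi H,H_2\}=\sum\omega_{\bk'}H_\bk\bz^\bk$. So (\ref{flow}) reads $\partial_\delta H_\bk=-\omega_{\bk'}H_\bk+Q_\bk$ with $Q=-\{\xi H,H\}$, that is,
\begin{equation}
\label{duh}
  H_\bk(\delta)=e^{-\omega_{\bk'}\delta}\widehat H_\bk
   +\int_0^\delta e^{-\omega_{\bk'}(\delta-t)}Q_\bk(t)\,dt .
\end{equation}
Let $\be_j$ be the index of the monomial $z_j\overline z_j$. Expanding the bracket and symmetrizing in its two factors gives
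\begin{equation}
\label{Q}
  Q_\bk=\sum_{j=1}^n\;\sum_{\bl+\bm=\bk+\be_j}
   \frac{\sigma_{\bm'}-\sigma_{\bl'}}2\,
   (\overline l_jm_j-l_j\overline m_j)\,H_\bl H_\bm .
\end{equation}

Here $3\le|\bl|,|\bm|<|\bk|$, so (\ref{duh}) determines the coefficients successively for all $\delta\ge0$. Each nonzero term of (\ref{Q}) has a nonresonant factor. By induction in $|\bk|$, all $Q_\bk$ and all nonresonant $H_\bk$ decay exponentially, and the resonant $H_\bk$ have limits. As in \cite{Tre25}, the normal form is $H_2+N_\diamond$, where $N_\diamond$ is the coefficientwise limit of $H$ as $\delta\to+\infty$.

The theorem concerns the series
$$
  \calH=\sum\calH_\bk\bz^\bk,\qquad
  \calH_\bk=e^{\omega_{\bk'}\delta}H_\bk,\qquad
  \partial_\delta\calH_\bk=e^{\omega_{\bk'}\delta}Q_\bk .
$$

\section{Degenerate normal form}
\label{sec:degen}

\subsection{Normalization theorem}

Throughout, a maximum over the empty set is zero. Put
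$$
  \Omega_j=\max\big\{|\langle\omega,h\rangle|^{-1}:
     h\in\mZ^n,\ |h|\le j,\ \langle\omega,h\rangle\ne0\big\}.
$$
The Bruno condition is $\sum_{j\ge0}2^{-j}\ln\max\{1,\Omega_{2^j+2}\}<\infty$.

\begin{theo}
\label{theo:main}
Let $\omega$ satisfy the Bruno condition, and let $\widehat H\in\calA^\rho\cap\calF_\diamond$ have $N_\diamond=O_r$, $r\ge3$. There is $c\in(0,\rho)$, depending only on $n$, $\rho$, $\{\Omega_j\}$ and an upper bound for $\|\widehat H\|_\rho$, with the following properties.

{\rm(a)} Let $\widehat H=O_\nu$, $\nu\ge3$ (one may always take $\nu=3$). For every $\delta\ge0$ the series $\calH(\cdot,\delta)$ and $H(\cdot,\delta)$ lie in $\calA^g$, where $g=c(1+\delta)^{-1/(r-2)}$, and
\begin{equation}
\label{est}
  |\calH|_g\le\frac{c^2}{(1+\delta)^{\nu/(r-2)}},\qquad
  |H|_g\le\frac{c^2}{(1+\delta)^{r/(r-2)}} .
\end{equation}

{\rm(b)} There is an analytic canonical map $\thet:D_{c/2}\to D_c$, tangent to the identity at the origin, such that
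$$
  (H_2+\widehat H)\circ\thet=H_2+G,\qquad
  G=O_r,\qquad \|G\|_{c/2}\le\|\widehat H\|_\rho+c^2 .
$$
For the flow issuing from $G$, statement {\rm(a)} holds with $\nu=r$ and with $c$ replaced by a constant $c_1$ depending on the same data.
\end{theo}

\begin{rem}
\rm
Theorem 3 of \cite{Tre25} asserts that $\calH$ is analytic in a polydisk of radius $C/(1+\delta^{1/(r-2)})$ and that
\begin{equation}
\label{old}
  |\calH|\le\frac{C_H}{1+\delta^{r/(r-2)}}\quad\mbox{for}\quad
  |\bz|\le\frac{C_z}{1+\delta^{1/(r-2)}} .
\end{equation}
The proof there treats the flow issuing from a transformed Hamiltonian $G=O_r$. For that flow both assertions follow from (b), with $C=c_1$, $C_z=c_1/2$ and $C_H=c_1^2$, because
$$
  (1+\delta)^{1/(r-2)}\le1+\delta^{1/(r-2)},\qquad
  (1+\delta)^{r/(r-2)}\ge1+\delta^{r/(r-2)} .
$$

The wording in \cite{Tre25}, however, refers to the flow issuing from $\widehat H$. For this flow (a) proves the assertion on the radius. It also proves (\ref{old}) with $H$ in place of $\calH$, and (\ref{old}) itself if $\widehat H=O_r$. For general $\widehat H$, (\ref{old}) is false. Take $n=1$, $\omega=1$ and $\widehat H=z^3+\overline z^3$. No cubic monomial is resonant, so we may take $r=4$. The cubic terms of $\calH$ do not depend on $\delta$, and Cauchy's inequality gives $\|\calH\|_g\ge g^3$. For $g$ of order $\delta^{-1/2}$ this lower bound has order $\delta^{-3/2}$. It matches (\ref{est}) and exceeds the order $\delta^{-2}$ in (\ref{old}).
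\end{rem}

\begin{cor}[Bruno--R\"ussmann]
\label{cor:BR}
If $N_\diamond=0$ in Theorem \ref{theo:main}, then an analytic canonical map transforms $H_2+\widehat H$ into $H_2$.
\end{cor}

\subsection{Resonance of codimension one}

If the lattice $\{h\in\mZ^n:\langle\omega,h\rangle=0\}$ has rank $n-1$, then $\omega\in\gamma\mZ^n$ for some $\gamma>0$. Every nonzero $\omega_{\bk'}$ is at least $\gamma$, so the Bruno condition holds. We recover \cite[Corollary 5.1]{Tre25}.

\begin{cor}
\label{cor:one}
Let $\omega\in\gamma\mZ^n$, $\widehat H\in\calA^\rho\cap\calF_\diamond$ and $N_\diamond=O_r$. For $\delta\ge0$ put $g=c_1(1+\delta)^{-1/(r-2)}$. Then an analytic canonical map defined on $D_{g/2}$ transforms $H_2+\widehat H$ into $H_2+K$, where $K=O_r$ and
$$
  |K^0|_g\le\frac{c_1^2}{(1+\delta)^{r/(r-2)}},\qquad
  |K^*|_g\le\frac{c_1^2\,e^{-\gamma\delta}}{(1+\delta)^{r/(r-2)}} .
$$
\end{cor}

\section{Proof of Theorem \ref{theo:main}}
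\label{sec:proof}

\subsection{Weights}

We grade monomials by $d=|\bk|-2\ge1$, which is additive under the bracket. Put
$$
  s=r-2,\qquad T_d=\max\{d+1,\Omega_{d+2}\}.
$$
Then $\omega_{\bk'}\ge1/T_d$ for every nonresonant $\bk$ with $|\bk|=d+2$. For $\kappa>0$ define the seminorms
$$
  [F]_d=240\,d^3\kappa^d\sum_{|\bk|=d+2}|F_\bk| .
$$
The next two lemmas are proved in Section \ref{sec:tech}. The letters $p,q$ denote positive integers.

\begin{lem}
\label{lem:Q}
For every $d\ge1$
$$
  [Q]_d\le\frac d4\max_{p+q=d}[H]_p[H]_q,\qquad
  [\partial_\delta\calH]_d\le\frac d2\max_{p+q=d}[\calH]_p[H]_q .
$$
\end{lem}

\begin{lem}
\label{lem:a}
There are numbers $\beta>0$ and $a_1,a_2,\ldots$, depending only on $\{\Omega_j\}$, such that
$$
  e^{-\beta d}\le a_d\le T_d^{-2},\qquad
  T_p^2a_pa_q\le a_{p+q}\quad\mbox{for }p\le q .
$$
\end{lem}

At most $2^{d+2n+1}$ indices have $|\bk|=d+2$, and $d^3\le4^d$. Hence Cauchy's inequalities give $[\widehat H]_d\le\frac M4(8\kappa/\rho)^d$ for any $M\ge2^{2n+11}\rho^{-2}\|\widehat H\|_\rho$. We fix
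$$
  \kappa=\frac{\rho\,e^{-\beta-1}}{8(1+M)},\qquad c=\frac\kappa{2e},
$$
and obtain
\begin{equation}
\label{init}
  [\widehat H]_d\le\tfrac14a_de^{-d}.
\end{equation}

\subsection{Inductive step}

Let $\tau\ge1$ be a parameter. The majorant is
\begin{equation}
\label{B}
  B_d(\delta)=a_du_dw_d,\qquad
  u_d=e^{-d/(1+\delta)},\qquad
  w_d=\begin{cases}
       e^{-\delta/T_d},& d<s,\\
       \tau^{d/s-1}e^{d\delta/\tau},& d\ge s.
      \end{cases}
\end{equation}
Put $\eps(\delta)=(1+\delta)^{-2}+\tau^{-1}$. Then $u_d'=d(1+\delta)^{-2}u_d$, and $B_d'=d\,\eps B_d$ for $d\ge s$. The sequence $w_d$ is nondecreasing in $d$, and
\begin{equation}
\label{w}
  w_p\le T_p^2(1+\delta)^{-2}\ \mbox{ if }p<s,\qquad
  w_pw_q=\tau^{-1}w_{p+q}\ \mbox{ if }p,q\ge s .
\end{equation}
The inequality in (\ref{w}) follows from $T_p\ge2$ and $e^x\ge2x+\frac12$ with $x=\delta/(2T_p)$.

\begin{lem}
\label{lem:main}
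For all $d\ge1$ and $\delta\ge0$ we have $[H]_d\le B_d$.
\end{lem}

{\it Proof}. Assume the claim for all smaller indices. Let $p+q=d$ and $p\le q$. By Lemma \ref{lem:a} and (\ref{w}),
$$
  B_pB_q\le(1+\delta)^{-2}B_d\ \mbox{ if }p<s,\qquad
  B_pB_q\le\tau^{-1}B_d\ \mbox{ if }p\ge s .
$$
Therefore Lemma \ref{lem:Q} gives
\begin{equation}
\label{source}
  [Q]_d\le\tfrac14a_du_d'w_d\ \mbox{ if }d<s,\qquad
  [Q]_d\le\tfrac14B_d'\ \mbox{ if }d\ge s .
\end{equation}
This includes the initial case $d=1$, where $[Q]_1=0$. We insert (\ref{init}) and (\ref{source}) into (\ref{duh}).

\smallskip
{\it Case 1: $d\ge s$}. Since $w_d(0)\ge1$,
$$
  [H]_d\le[\widehat H]_d+\int_0^\delta[Q]_d\,dt\le\tfrac14B_d .
$$

{\it Case 2: $d<s$ and $\delta\le T_d$}. On $[0,\delta]$ we have $e^{-1}\le w_d\le1$, so
$$
  [H]_d\le[\widehat H]_d+\int_0^\delta[Q]_d\,dt
   \le\tfrac14a_du_d\le\tfrac e4B_d .
$$

{\it Case 3: $d<s$ and $\delta\ge T_d$}. For nonresonant $\bk$ and $0\le t\le\delta$ we have $e^{-\omega_{\bk'}(\delta-t)}w_d(t)\le w_d(\delta)$. Hence
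$$
  [H^*]_d\le\tfrac14a_dw_d(\delta)\Big(e^{-d}+\int_0^\delta u_d'\,dt\Big)
   =\tfrac14B_d .
$$
For resonant $\bk$ the hypothesis $N_\diamond=O_r$ gives $H_\bk(\delta)=-\int_\delta^\infty Q_\bk\,dt$. The function $w_d$ decreases, and $e^{-1}\le u_d\le1$ on $[\delta,\infty)$ because $\delta\ge d$. Hence
$$
  [H^0]_d\le\tfrac14a_dw_d(\delta)\int_\delta^\infty u_d'\,dt
   \le\tfrac14a_dw_d(\delta)\le\tfrac e4B_d .
$$
Adding the two bounds completes the step, since $1+e<4$. \qed

\subsection{Proof of (a)}

Put $E(\delta)=\tau^{1/s}\exp\big(\frac\delta\tau-\frac1{1+\delta}\big)$, so that $E'=\eps E$. For $d\ge s$ we have $B_d=a_d\tau^{-1}E^d$. For $d<s$ we have $B_d\le(1+\delta)^{-2}u_d$, by (\ref{w}) and $a_d\le T_d^{-2}$. This proves the first of the estimates
\begin{equation}
\label{two}
  [H]_d\le\eps E^d,\qquad
  [\calH]_d\le\tau^{-(\nu-2)/s}E^d\qquad(d\ge1,\ \delta\ge0).
\end{equation}
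The second holds at $\delta=0$ by (\ref{init}), since $[\widehat H]_d=0$ for $d<\nu-2$. If it holds for all smaller indices, Lemma \ref{lem:Q} gives
$$
  [\partial_\delta\calH]_d\le\tau^{-(\nu-2)/s}\,d\,\eps E^d
   =\tau^{-(\nu-2)/s}(E^d)' ,
$$
and integration proves it for the index $d$.

By the definition of the seminorms, for any $g>0$ and $F\in\calF_\diamond$
\begin{equation}
\label{sum}
  [F]_d\le A\Big(\frac\kappa{2g}\Big)^d\ \mbox{ for all }d
  \quad\Longrightarrow\quad
  |F|_g\le\frac{Ag^2}{240},\quad |\partial F|_g\le\frac{Ag}{80},
\end{equation}
where $\partial F$ is any first order partial derivative.

Given $\delta$, choose $\tau=1+\delta$ and $g=c\tau^{-1/s}$. Then $E\le e\tau^{1/s}=\kappa/(2g)$ on $[0,\delta]$, and $\eps(\delta)\le2/\tau$. Now (\ref{two}) and (\ref{sum}) give
$$
  |\calH|_g\le g^2\tau^{-(\nu-2)/s}=c^2\tau^{-\nu/s},\qquad
  |H|_g\le g^2\tau^{-1}=c^2\tau^{-r/s},
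$$
which is (\ref{est}). \qed

\subsection{Low order normalization: proof of (b)}

Let $P(\bz,t)$ be the sum of the terms of $H(\bz,t)$ of degree less than $r$. Consider (\ref{ham}) with the polynomial Hamiltonian $F=\xi P$. By Lemma \ref{lem:main}, $[F]_d\le(1+t)^{-2}$. By (\ref{sum}), each component of the velocity is at most $\frac c{80}(1+t)^{-2}$ in $D_c$. Thus a solution which meets $D_{c/2}$ stays in $D_c$ for all $t\ge0$, and the shifts $\thet_\delta:\bz(\delta)\mapsto\bz(0)$ map $D_{c/2}$ into $D_c$.

The coefficients of $F$ decay exponentially. So in the time $t/(1+t)$ the system extends continuously to $[0,1]$. Hence $\thet_\delta$ converges, as $\delta\to+\infty$, to an analytic canonical map $\thet:D_{c/2}\to D_c$. It is tangent to the identity because $F=O_3$.

The terms of degree less than $r$ in (\ref{flow}) give $\partial_tP+\{F,H_2+P\}=O_r$. Integrating along solutions, we find
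$$
  (H_2+\widehat H)\circ\thet_\delta=H_2+P(\cdot,\delta)+O_r .
$$
Since $P(\cdot,\delta)\to0$, the function $G=\widehat H\circ\thet+(H_2\circ\thet-H_2)$ is $O_r$.

The derivative of $H_2$ along solutions is $\sum_{|\bk|<r}\omega_{\bk'}H_\bk\bz^\bk$. Therefore
$$
  \|H_2\circ\thet-H_2\|_{c/2}\le|R|_c,\qquad
  R=\sum_{|\bk|<r}\bz^\bk\int_0^\infty\omega_{\bk'}|H_\bk|\,dt .
$$
For $d<s$, (\ref{duh}), (\ref{init}) and (\ref{source}) give $[R]_d\le[\widehat H]_d+\int_0^\infty[Q]_d\,dt\le a_d/4$. So $|R|_c\le c^2$ by (\ref{sum}), which proves the bound for $G$.

Finally, by (\ref{duh}) and (\ref{Q}) the flow issuing from $G=O_r$ stays $O_r$, and so does its limit. Thus (a) applies to $G\in\calA^{c/2}$ with $\nu=r$. \qed

\section{Proof of the corollaries}
\label{sec:cor}

{\it Proof of Corollary \ref{cor:BR}}. Part (b) provides a map $D_{c/2}\to D_c$ for every $r$, with the same $c$. By Montel's theorem a subsequence converges locally uniformly as $r\to\infty$. The limit $\thet$ is canonical and tangent to the identity, and all Taylor coefficients of $(H_2+\widehat H)\circ\thet-H_2$ vanish. \qed

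{\it Proof of Corollary \ref{cor:one}}. Apply (b), let $H$ be the flow issuing from $G$, and put $K=H(\cdot,\delta)$. Then $|K^0|_g\le|\calH|_g$ and $|K^*|_g\le e^{-\gamma\delta}|\calH|_g$, so the estimates follow from (\ref{est}) with $\nu=r$.

To construct the map, consider (\ref{ham}) with $F=\xi H(\cdot,t)$, $0\le t\le\delta$, and take $\tau=1+\delta$. By (\ref{two}) and (\ref{sum}), each component of the velocity is at most $g\eps(t)/80$ in $D_g$. Since $\int_0^\delta\eps\,dt\le2$, the shift $\bz(\delta)\mapsto\bz(0)$ maps $D_{g/2}$ into $D_g$. By (\ref{two}), Lemma \ref{lem:Q} and $\omega_{\bk'}=O(|\bk|)$, the series for $H$ and for its first derivatives in $\bz$ and $t$ converge uniformly on $D_g\times[0,\delta]$. So (\ref{flow}) shows that $H_2+H$ is constant along solutions. The shift therefore transforms $H_2+G$ into $H_2+K$, and we compose it with $\thet$. \qed

\section{Technical part}
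\label{sec:tech}

\subsection{The quadratic term}

{\it Proof of Lemma \ref{lem:Q}}. If $|\bl|=p+2$ and $|\bm|=q+2$, then
$$
  \sum_j|\overline l_jm_j-l_j\overline m_j|\le|\bl|\,|\bm|\le9pq .
$$
Summing the absolute values of (\ref{Q}) over $|\bk|=d+2$, we get
$$
  [Q]_d\le240\,d^3\sum_{p+q=d}9pq\,\frac{[H]_p}{240p^3}\,\frac{[H]_q}{240q^3}
  =\frac{3d}{80}\sum_{p+q=d}\Big(\frac1p+\frac1q\Big)^2[H]_p[H]_q .
$$
The first inequality follows, since $\sum_{p+q=d}(1/p+1/q)^2\le4\sum_{p\ge1}p^{-2}<20/3$.

In a nonzero term of (\ref{Q}) we have $\sigma_{\bl'}\ne\sigma_{\bm'}$ and $\bk'=\bl'+\bm'$. Hence $\omega_{\bk'}\le\max\{\omega_{\bl'},\omega_{\bm'}\}$, and
$$
  e^{\omega_{\bk'}\delta}|H_\bl H_\bm|\le|\calH_\bl H_\bm|+|H_\bl\calH_\bm| .
$$
The same summation now gives the second inequality. \qed

\subsection{On Bruno weights}

{\it Proof of Lemma \ref{lem:a}}. Put
$$
  S_d=\sum_{j\ge d}\frac{\ln T_j}{j(j+1)},\qquad
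  a_d=e^{-4dS_d},\qquad \beta=4S_1 .
$$
The sequence $T_j$ is nondecreasing, so the terms with $2^{m-1}<j\le2^m$ contribute at most $2^{1-m}\ln T_{2^m}$. By the Bruno condition the series converges. The bounds for $a_d$ follow from $d^{-1}\ln T_d\le S_d\le S_1$. For $p\le q$,
$$
  \ln\frac{a_{p+q}}{a_pa_q}
  =4p(S_p-S_{p+q})+4q(S_q-S_{p+q})
  \ge4p(S_p-S_{2p})\ge2\ln T_p ,
$$
because $S_p-S_{2p}\ge\big(\frac1p-\frac1{2p}\big)\ln T_p$. \qed

\end{document}
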